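\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}

\begin{document}

\title{Solvable and unsolvable boundary drivings of the one-dimensional Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factorize the transfer operator that generates the steady state of the boundary-driven Hubbard chain into two commuting products of exponentials. This proves a conjecture of Popkov and Prosen. It also extends their exact steady state to a sink of Bogoliubov quasiparticles and to a coherent boundary pairing field. We then prove a converse for two classes of baths: arbitrary spin-resolved gain, loss and potentials (12 parameters), and arbitrary spin-rotation invariant baths (14 parameters). Either the baths belong to an explicit list, and the steady state of $n$ sites has bond dimension $O(n^2)$, or its bond dimension is exponential in $n$ for all but countably many values of the interaction.
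\end{abstract}

\maketitle

{\em Introduction.--}
An integrable chain that is pumped at one end and drained at the other is a rare interacting system whose nonequilibrium steady state (NESS) is known exactly \cite{p11,review}. For the Hubbard chain the first solution, with equal rates, was found by Prosen \cite{p14}. Popkov and Prosen \cite{pp} constructed an infinite-dimensional Lax operator and solved the chain with a pure source and a pure sink of arbitrary spin-independent rates and potentials. Their NESS is built from a transfer operator $\Omega(\lambda,\omega)$, and they conjectured that these operators commute, as they do for the Heisenberg chain \cite{pip}. To our knowledge this remains the widest solved family of boundary drivings of the Hubbard model.

For spin chains, solutions are also known for non-collinear baths \cite{kps} and for a coherent field at one end \cite{yao,pp26}. Determining all solvable drivings is a recognized problem \cite{ppz}. For the Hubbard chain the obvious candidates are spin-dependent rates, and baths with both gain and loss.

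Here we first give a closed formula for $\Omega$ that needs no auxiliary space. It has the form of the $Q$-operator factorizations known for other models \cite{lp,il}, and it proves the conjecture. It also gives the NESS for non-collinear and for coherent driving (Theorem 1), with the theorem of \cite{pp} as a special case. We then classify the solvable drivings in two large classes (Theorem 2). No ansatz is assumed in the converse, which bounds the operator Schmidt rank of the true NESS from below. In particular, both candidates above fail, apart from trivial cases.

We consider $n\ge2$ sites and
\begin{equation}
H_0=\ii\sum_{j=1}^{n-1}(k_j-k_j^\dagger)+U\sum_{j=1}^nV_j,\qquad
k_j=\sum_\sigma c^\dagger_{j\sigma}c_{j+1,\sigma},\qquad
V_j=(n_{j\up}-\tfrac12)(n_{j\dn}-\tfrac12).
\end{equation}
The phase change $c_j\to\ii^jc_j$ makes the hopping real. Put $\eta_j^+=c^\dagger_{j\up}c^\dagger_{j\dn}=(\eta_j^-)^\dagger$ and $\eta^0_j=n_{j\up}+n_{j\dn}-1$. Their sums $\eta^\pm,\eta^0$ commute with $H_0$, and together with the spin they generate its $SO(4)$ symmetry \cite{book}. We write $\eta^+_{<j}=\sum_{i<j}\eta_i^+$, and $N$ for the particle number. A particle-hole transformation of one spin species reverses $U$ and exchanges $\eta$ with the spin. The Liouvillian is
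\begin{equation}
{\cal L}\rho=K\rho+\rho K^\dagger+2\sum_\alpha L_\alpha\rho L_\alpha^\dagger,\qquad
K=-\ii(H_0+H_\rL+H_\rR)-\sum_\alpha L_\alpha^\dagger L_\alpha ,
\end{equation}
where $H_{\rL/\rR}$ and the jump operators $L_\alpha$ act on the end sites. The Liouvillian of \cite{pp} is twice ours. Thus $U=2u$, and the rates and potentials there are twice those used here. We denote by $\chi_n$ the largest operator Schmidt rank of the NESS over all cuts of the chain. This is its minimal bond dimension as a matrix product operator.

\medskip
{\em The $Q$-operator.--}
Set $K_0=-\ii H_0$ and $w=\ii U$, and define
\begin{equation}
Q(p)=Q_n(p)=e^{pZ_n}e^{pZ_{n-1}}\cdots e^{pZ_2},\qquad Z_j=k_{j-1}+w\,\eta^+_{<j}\eta^-_j .
\end{equation}
The sum of the $Z_j$ is closely related to the Yangian generator of \cite{uk}. The operator $Q$ is invertible and commutes with $N$, $c^\dagger_{1\sigma}$ and $c_{n\sigma}$.

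\smallskip
\noindent
{\em Lemma 1:} For all $p,q,a,b\in\CC$ we have $[Q(p),Q(q)]=0$ and
\begin{gather}
(K_0+p\eta^0_n)\,Q(p)=Q(p)\,(K_0+p\eta_1^0),\label{one}\\
(K_0+b\eta_1^0+a\eta_n^0)\,Q(b)^{-1}Q(a)=Q(b)^{-1}Q(a)\,(K_0+a\eta_1^0+b\eta_n^0).\label{two}
\end{gather}

\noindent
{\em Proof.} We use induction on $n$, starting from $Q_1=1$ and $Z_1=0$. Write $m=n-1$, $k=k_m$, $Z=Z_n$, $x=\eta^+_{<n}$, and $\pi=\pi_m=c^\dagger_{m\up}c^\dagger_{n\dn}+c^\dagger_{n\up}c^\dagger_{m\dn}$. The canonical anticommutation relations give
\begin{gather*}
[K_0,\eta_n^+]=-[K_0,x]=[k,\eta_n^+]=\pi,\qquad [K_0,\eta_n^-]=[\eta_m^-,k]=\pi^\dagger,\qquad [k,k^\dagger]=\eta_m^0-\eta_n^0,\\
[k,\pi]=2\eta_m^+,\qquad[\pi,\eta_n^-]=k,\qquad[\pi^\dagger,k]=2\eta_n^-,\qquad[V_m+V_n,k]=\eta_m^+\pi^\dagger-\pi\eta_n^- .
\end{gather*}
Even polynomials in $c_n$ and the $c_i^\dagger$, $i<n$, commute with $Z$. Hence
\begin{equation}
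e^{pZ}\eta_n^0e^{-pZ}=\eta_n^0+p(k+2wx\eta_n^-),\qquad
e^{pZ}\eta_n^+e^{-pZ}=\eta_n^++p(\pi-wx\eta_n^0)+p^2(\eta_m^+-wxZ).\label{conj}
\end{equation}
In the same way $Q_mk^\dagger Q_m^{-1}=k^\dagger$ and $Q_m(p)kQ_m(p)^{-1}=k+pB$, where
\[
B=[Z_m,k]=\sum_\sigma c^\dagger_{m-1,\sigma}c_{n\sigma}+w\eta^+_{<m}\pi^\dagger ,
\]
and $B=0$ if $m=1$. The commutators above yield
\[
[K_0,Z]=\eta_m^0-\eta_n^0+B,\qquad[B,Z]=[B,k]=2w\eta^+_{<m}\eta_n^-,\qquad[[K_0,Z],Z]=2[Z,\eta_n^0].
\]
Therefore $e^{-pZ}(K_0+p\eta_n^0)e^{pZ}=K_0+p\eta_m^0+pB$. By the induction hypothesis this equals $Q_m(K_0+p\eta_1^0)Q_m^{-1}$, which proves (\ref{one}). By (\ref{one}) and (\ref{conj}),
\[
Q(b)(K_0+b\eta_1^0+a\eta_n^0)Q(b)^{-1}=K_0+(a+b)\eta_n^0+ab(k+2wx\eta_n^-).
\]
The right side is symmetric in $a,b$, which proves (\ref{two}).

For commutativity, let $A_n=\sum_{j=2}^n(\pi_{j-1}-w\eta^+_{<j}\eta_j^0)$. Since $\eta_m^+k=0$ and $2\sum_{j<n}\eta^+_{<j}\eta_j^+=x^2$, we have $[Z,A_m]=wxZ$. With (\ref{conj}), induction gives
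\[
Q_n(p)\,\eta^+Q_n(p)^{-1}=\eta^++pA_n+p^2\eta^+_{<n}.
\]
Thus $Q_n(p)Q_n(q)=e^{pZ}e^{qZ'}Q_m(p)Q_m(q)$ with $Z'=Z+pB+w(pA_m+p^2\eta^+_{<m})\eta_n^-$. A product of three operators $c_{n\sigma}$ vanishes. Using the value of $[B,k]$ we get
\[
e^{pZ}e^{qZ'}=1+(p+q)Z+pq(B+wA_m\eta_n^-)+\tfrac12\bigl[(p+q)k+pqB\bigr]^2 ,
\]
which is symmetric in $p,q$. \hfill$\square$

\medskip
{\em NESS for non-collinear and coherent driving.--}
At the left end we place the source $L_\sigma=\sqrt{\Gamma_\rL}\,c^\dagger_{1\sigma}$, $\Gamma_\rL>0$, and the potential $H_\rL=\mu_\rL\eta_1^0$. We put $b=\Gamma_\rL-\ii\mu_\rL$. For $\zeta\in\CC$ define Bogoliubov modes on the last site,
\[
d_\up(\zeta)=\frac{c_{n\up}-\zeta c^\dagger_{n\dn}}{\sqrt{1+|\zeta|^2}},\qquad
d_\dn(\zeta)=\frac{c_{n\dn}+\zeta c^\dagger_{n\up}}{\sqrt{1+|\zeta|^2}},\qquad
\tau(\zeta)=\sum_\sigma d_\sigma^\dagger d_\sigma-1 .
\]
Their vacuum is proportional to $|0\rangle+\zeta|\!\up\dn\rangle$.

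\smallskip
\noindent
{\em Theorem 1:} In each of the following cases, and for every $U$, the unique NESS is $\Psi\Psi^\dagger/\tr\Psi\Psi^\dagger$, and $\chi_n\le16n^2$.

(a) The right end has jump operators $\sqrt{\Gamma_\rR}\,d_\sigma(\zeta)$, $\Gamma_\rR>0$, and $H_\rR=\mu_\rR\tau(\zeta)$. Either $\zeta=0$ or $|\mu_\rL|/\Gamma_\rL=|\mu_\rR|/\Gamma_\rR$. Then
\begin{equation}
\Psi=e^{\zeta\eta^+}Q(b)^{-1}Q(a)\,\kappa^{N/2}e^{-\zeta'\eta^+},\qquad
a=-\Gamma_\rR-\ii\mu_\rR,\quad\kappa=\frac{\Gamma_\rL}{\Gamma_\rR},\quad\zeta'=\frac{b\zeta}{\kappa a}.
\end{equation}

(b) The right end has no dissipation, and $H_\rR=\mu_\rR\eta_n^0+\Delta\eta_n^++\bar\Delta\eta_n^-$ with $\Delta\ne0$. Then
\begin{equation}
\Psi=Q(b)^{-1}\bigl[F_0(\eta^+_{<n})+F_1(\eta^+_{<n})\,\eta_n^+\bigr]Q(-b).
\end{equation}
Here, with $(h_0,h_+,h_-)=-\ii(\mu_\rR,\Delta,\bar\Delta)$, $y=h_0-bwh_+x$ and $r=h_-+2bwh_0x-b^2w^2h_+x^2$, the power series $F_0(x),F_1(x)$ are fixed by
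\begin{equation}
rF_1=2(b+y)F_0,\qquad F_0'=2bh_+F_0+(1+by)F_1,\qquad F_0(0)=1.\label{ode}
\end{equation}

\smallskip
The case $\zeta=0$ of (a) is the theorem of \cite{pp}. Without potentials, (a) covers every angle and every pair of rates. A particle-hole transformation gives the corresponding results for non-collinear magnetic baths and for a tilted boundary Zeeman field.

\smallskip
\noindent
{\em Proof.} We have ${\cal L}(\Psi\Psi^\dagger)=0$ as soon as there are operators $K',L'_\alpha$ with
\begin{equation}
K\Psi=\Psi K',\qquad L_\alpha\Psi=\Psi L'_\alpha,\qquad K'+K'^\dagger+2\sum_\alpha L'_\alpha L'^\dagger_\alpha=0 .\label{dual}
\end{equation}
This is the operator form of the coherent absorber, or hidden time-reversal, construction \cite{htrs,yao}.

(a) Here $K=K_0+b\eta_1^0+a\tau(\zeta)-\Gamma_\rL-\Gamma_\rR$. We use $d_\sigma(\zeta)=(1+|\zeta|^2)^{-1/2}e^{\zeta\eta^+}c_{n\sigma}e^{-\zeta\eta^+}$ and
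\[
e^{-\zeta\eta^+}\eta_1^0e^{\zeta\eta^+}=\eta_1^0+2\zeta\eta_1^+,\qquad
e^{-\zeta\eta^+}\tau(\zeta)e^{\zeta\eta^+}=\eta_n^0-\frac{2\bar\zeta}{1+|\zeta|^2}\,\eta_n^- .
\]
The operators $\eta_1^+$ and $\eta_n^-$ commute with $Q$. Moving $K$ through the first four factors of $\Psi$ with (\ref{two}) therefore gives
\[
K_0+a(\eta_1^0+2\zeta'\eta_1^+)+b\Bigl(\eta_n^0-\frac{2\kappa a\bar\zeta/b}{1+|\zeta|^2}\,\eta_n^-\Bigr)-\Gamma_\rL-\Gamma_\rR .
\]
The hypothesis says that $\zeta=0$ or $|b|=\kappa|a|$. In both cases $|\zeta'|=|\zeta|$ and $\kappa a\bar\zeta/b=\bar\zeta'$. Hence $K'=K_0+a\eta_1^0+b\tau(\zeta')-\Gamma_\rL-\Gamma_\rR$, and the $L'_\alpha$ are $\sqrt{\Gamma_\rR}\,c^\dagger_{1\sigma}$ and $\sqrt{\Gamma_\rL}\,d_\sigma(\zeta')$. Then $\sum L'_\alpha L'^\dagger_\alpha=\Gamma_\rR(1+\eta_1^0)+\Gamma_\rL(1-\tau(\zeta'))$, and (\ref{dual}) holds.

(b) Take $L'_\sigma=L_\sigma$, and obtain $K'$ from $K=K_0+b\eta_1^0-\ii H_\rR-\Gamma_\rL$ by reversing the signs of $b$ and $\mu_\rR$. Only the first equation of (\ref{dual}) is not immediate. By (\ref{one}) and (\ref{conj}) it reads $(K_0+D_+)F=F(K_0+D_-)$, where $F=F_0+F_1\eta_n^+$ and
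\[
D_\pm=\pm(b+y)\eta_n^0\pm bh_+\pi+h_+\eta_n^++r\eta_n^-+by\,k+b^2h_+\eta_{n-1}^+ ,
\]
all evaluated at $x=\eta^+_{<n}$. Since $\pi\eta_n^+=0$, we have $[K_0,F]=(F_1-F_0')\pi$. The difference of the two sides is
\[
\bigl[2(b+y)F_0-rF_1\bigr]\eta_n^0+\bigl[2bh_+F_0+(1+by)F_1-F_0'\bigr]\pi ,
\]
which vanishes by (\ref{ode}).

In both cases $\Psi$ is invertible. Commuting repeatedly with the Hamiltonian, one generates all $c_{j\sigma},c^\dagger_{j\sigma}$ from those of site 1. A Lindblad equation with a faithful stationary state has no other one if only scalars commute with the Hamiltonian and all $L_\alpha,L_\alpha^\dagger$ \cite{frig}. This gives uniqueness.

Finally, cut the chain after site $m$. The operators $Z_j$ with $j>m$, and $F$, involve the left part only through $\eta^+_{<m}$ and $c^\dagger_{m\sigma}$. These generate an algebra of dimension $4m$, so $\Psi$ has Schmidt rank at most $4m$. \hfill$\square$

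\smallskip
\noindent
{\em Corollary:} After the Jordan--Wigner transformation and the phase change, the transfer operator of \cite{pp} is
\[
\Omega(\lambda,\omega)=Q\bigl(-\ii\omega(\lambda+1)\bigr)^{-1}Q\bigl(-\ii\omega(\lambda-1)\bigr).
\]
In particular $[\Omega(\lambda,\omega),\Omega(\lambda',\omega')]=0$ for all values of the parameters.

\smallskip
\noindent
{\em Proof.} In our units the theorem of \cite{pp} says that for $\zeta=0$ the NESS is proportional to $\Omega\kappa^N\Omega^\dagger$, with $\lambda=(b+a)/(b-a)$ and $\omega=\ii(b-a)/2$. Both $\Omega$ and $Q(b)^{-1}Q(a)$ equal the identity plus terms that raise the site occupations in lexicographic order. For $\Omega$ this holds because the loop at its auxiliary vacuum carries the identity, while every step out of the vacuum creates a particle. Uniqueness of the Cholesky factorization identifies the two operators on an open set of $(\lambda,\omega)\in\CC^2$. Both are polynomial in $\lambda$ and $\omega$. \hfill$\square$

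\medskip
{\em Bond dimension for general baths.--}
By a {\em bath} we now mean jump operators linear in the fermions of an end site, together with a quadratic Hamiltonian on that site. Introduce Majorana operators by $2(-1)^jc_{j\up}=\gamma_j^1+\ii\gamma_j^2$ and $2(-1)^jc_{j\dn}=\gamma_j^3+\ii\gamma_j^4$. On an isolated site the covariance $s^{ab}=\frac12\langle[\gamma^a,\gamma^b]\rangle$ obeys $\dot s=Xs+sX^T+Y$. Here $X$ is real, $Y$ is Hermitian and antisymmetric, and $\pm Y\le-(X+X^T)$ \cite{p08}. We assume {\em full damping}, $X+X^T<0$, at both ends, and write $s_\rL,s_\rR$ for the two fixed points. We consider two classes.

{\em Type I:} each spin species has its own gain rate, loss rate and potential at each end (12 parameters).

{\em Type II:} both baths are invariant under spin rotations. Each has gain and loss of an arbitrary pair of Bogoliubov modes, an arbitrary potential and an arbitrary pairing field (14 parameters).

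As shown below, the parity-even NESS is unique for all but finitely many $U$ and is a rational function of $U$. At the exceptional values we take its continuous extension.

\smallskip
\noindent
{\em Theorem 2:} Consider fully damping baths of type I or II. Then $\chi_n=O(n^2)$ for every $U$ in the following cases:

(1) $s_\rL=s_\rR$, and the NESS is a product state;

(2) the type is I and one species has only gain at both ends, or only loss at both ends, and the NESS is Gaussian;

(3) up to an $\eta$-rotation and particle-hole transformations, the baths are those of Theorem 1(a).

\noindent
In every other case there is $c>0$ such that, for each sufficiently large $n$, we have $\chi_n\ge e^{cn}$ for all but finitely many $U$.

\smallskip
The proof rests on a test that applies to all fully damping baths. For $\ve=z-1/z$ define $4\times4$ matrices $g_{\rL/\rR}(\ve)$ by requiring
\begin{equation}
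M(z):=s_\rL-(1+zX_\rL)g_\rL(1+X_\rL^T/z)=s_\rR-(1-X_\rR/z)g_\rR(1-zX_\rR^T)\label{symbol}
\end{equation}
at both roots $z$ and $z'=-1/z$. Equivalently,
\begin{equation}
{\cal P}_\rL-{\cal P}_\rR=s_\rL-s_\rR,\quad{\cal Q}_\rL+{\cal Q}_\rR=0,\qquad
{\cal P}=g+XgX^T+\tfrac\ve2(Xg-gX^T),\quad{\cal Q}=Xg+gX^T.\label{lin}
\end{equation}
This linear system is nonsingular on the band $\ve\in\ii(-2,2)$. Indeed, for $|z|=1$ and $\Rea z>0$, full damping makes $r=(1+zX)(1+z'X)^{-1}$ a strict contraction. A homogeneous solution has $M(z)=r_\rL M(z')r_\rL^\dagger$ and $M(z')=r_\rR M(z)r_\rR^\dagger$, so it vanishes. Thus $g$ is rational. By uniqueness it is Hermitian on the band and satisfies $g(\ve)^T=-g(-\ve)$.

Unlabelled matrices will refer to the left end. For a row vector $v\in\CC^4$ put
\begin{equation}
\ell=X^2-\ve X-1,\qquad f=\ell g,\qquad x^\pm=v(1\pm s)\pm vf,\qquad y^\pm=-vX(1\pm s)\pm vfX^T.\label{xy}
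\end{equation}
Given four pairs of row vectors $(x_i,y_i)$, let $\det_I$ be the determinant whose $i$th row is $y_i$ for $i\in I$ and $x_i$ otherwise. For $\ve_1+\dots+\ve_4=0$ define
\begin{equation}
{\cal N}(x,y)=2\sum_{|I|=1,3}\det\nolimits_I-\sum_{i<k}(\ve_i+\ve_k)\det\nolimits_{\{i,k\}},\qquad
{\cal I}={\cal N}(x^+,y^+)-{\cal N}(x^-,y^-),
\end{equation}
where $x_i^\pm,y_i^\pm$ are formed from $(\ve_i,v_i)$.

\smallskip
\noindent
{\em Lemma 2:} If ${\cal I}$ does not vanish identically, the exponential bound of Theorem 2 holds. By reflection the same is true with the ends exchanged.

\smallskip
\noindent
{\em Proof. Step 1: the free chain.}
At $U=0$ the covariance $C$ of the NESS solves $\XX C+C\XX^T+\YY=0$. Here $\YY$ consists of the blocks $Y_{\rL/\rR}$. On row vectors, $(\phi\XX)_j=\phi_{j+1}-\phi_{j-1}$ with the conventions $\phi_0=-\phi_1X_\rL$ and $\phi_{n+1}=\phi_nX_\rR$.

Suppose $\|\phi\|=1$ and $\|\phi(\XX-\ii E)\|=\delta\le1$ with $E$ real. Full damping gives $\|\phi_1\|+\|\phi_n\|=O(\sqrt\delta)$. The distinct eigenvalues of the bare hopping matrix are at least const$\cdot n^{-2}$ apart, so $\phi$ lies within $O(n^2\sqrt\delta)$ of one of its eigenspaces. Unit vectors there have first component at least const$\cdot n^{-3/2}$. Hence $\delta\ge{\rm const}\cdot n^{-7}$. So $\XX$ is stable, and Plancherel's theorem gives
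\begin{equation}
\int_0^\infty\|\phi e^{t\XX}\|^2\,\dd t\le n^{O(1)}\|\phi\|^2.\label{decay}
\end{equation}

Write $M(z)=M_0(\ve)+(z+1/z)M_1(\ve)$. For a solution of $\phi_{j+1}-\phi_{j-1}=\ve\phi_j$ put $\psi_j=\phi_jM_0+(\phi_{j+1}+\phi_{j-1})M_1$. This multiplies each plane wave $z^j$ by $M(z)$. If $\phi_1=v$ and $\phi_0=-vX$, then
\[
\phi_j=\frac{v\,[(1+z'X)z^j-(1+zX)z'^j]}{z-z'},\qquad\psi_1=v(s+f),\qquad\psi_0=v(-Xs+fX^T),
\]
because $(1+zX)(1+z'X)=-\ell$. So $\psi^\pm=\phi\pm\psi$ has $(\psi_1^\pm,\psi_0^\pm)=(x^\pm,y^\pm)$, and $\psi_0=\psi_1X^T+\phi_1Y$. Similarly, the right boundary condition on $\phi$ implies $\psi_{n+1}=-\psi_nX_\rR^T-\phi_nY_\rR$. Together these say $\ve\psi+\psi\XX^T+\phi\YY=0$.

Let $D(\ve)$ be the least common denominator of $g_\rL,g_\rR$. Multiplied by $D$, all these implications are polynomial identities in $\ve$. They remain true when $\phi_j$ is the $j$th block column of the identity matrix and $\ve$ is left multiplication by $\XX$. By uniqueness for the Lyapunov equation, $D(\XX)C$ is the matrix with block columns $D\psi_j$. It is banded, with width and entries bounded independently of $n$.

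\smallskip
{\em Step 2: a quartic exponential.}
Let ${\cal Z}_U=\sum_A\tr(\rho\gamma_A)\theta_A$, summed over ordered Majorana monomials, with Grassmann variables $\theta^a_j$. Fix a cut, and let $\rk$ be the rank of the coefficient matrix between left and right monomials. Then $\rk{\cal Z}_U$ is the Schmidt rank of $\rho$. The rank is submultiplicative. It does not increase under limits, or under linear substitutions that respect the cut.

Left and right multiplication by $\gamma$ become $\partial\pm\theta$, up to parity signs. On even states ${\cal L}$ therefore acts as \cite{p08}
\[
\theta\XX\partial+\tfrac12\theta\YY\theta+c_0U\sum_j\Bigl[\prod_a(\partial_j^a+\theta_j^a)-\prod_a(\partial_j^a-\theta_j^a)\Bigr],\qquad c_0\ne0 .
\]
The derivation $\theta\XX\partial$ is invertible in positive degrees. So the NESS is unique at $U=0$, with ${\cal Z}_0=\exp(\frac12\theta C\theta)$, and it is rational in $U$ and regular at $0$. Let $\chi=\max_U\rk{\cal Z}_U$. This value is attained for all but finitely many $U$.

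Write ${\cal Z}_U={\cal Z}_0\sum_lU^lF_l$. After conjugation by ${\cal Z}_0$, the interaction term raises the degree by at most 4. Its part of degree 4 is, up to a constant, multiplication by
\[
S(\theta)=\sum_j\Bigl[\prod_a\bigl(\theta(1+C)\bigr)_j^a-\prod_a\bigl(\theta(1-C)\bigr)_j^a\Bigr].
\]
By induction $F_l$ has degree at most $4l$, with top part $G^l/l!$. Here the quartic form $G$ solves $\theta\XX\partial\,G=c_1S$ with $c_1\ne0$. Thus $({\cal Z}_0^{-1}{\cal Z}_U)(U^{-1/4}\theta)\to e^G$ as $U\downarrow0$. Since ${\cal Z}_0^{-1}(\theta)={\cal Z}_0(\ii\theta)$, and $-G$ is a rescaling of $G$, we obtain
\begin{equation}
\rk e^{\pm G}\le\chi^2.\label{rankG}
\end{equation}
Also $G=-c_1\int_0^\infty S(\theta e^{t\XX})\,\dd t$ and $\|C\|\le1$. By (\ref{decay}) the coefficients of $G$ are $n^{O(1)}$.

\smallskip
{\em Step 3: collisions at the boundary.}
Put $\Pi=(\ve_1+\ve_2)(\ve_1+\ve_3)(\ve_1+\ve_4)$. Direct expansion, using $\sum\ve_i=0$, gives
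\begin{equation}
{\cal N}(x,y)-{\cal N}(\ve x+y,x)=\Pi\,\det(x_1,x_2,x_3,x_4).\label{tele}
\end{equation}
So the determinant of four solutions of the recursion telescopes in $j$. For plane waves, (\ref{tele}) also shows that $z_1z_2z_3z_4\ne1$ when $\Pi\ne0$.

Choose vectors $v_i$ and $\ve_i=\ii E_i^0$ in the band with sum zero, such that ${\cal I}\ne0$ and $E^0_1,E^0_2,E^0_3$ are rationally independent. Choose smooth bumps $b_i\ge0$ around the $E_i^0$, so narrow that:

(i) the speeds $\sqrt{4-E^2}$ on their supports lie inside disjoint compact intervals $J_i\subset(0,2)$, which we label in increasing order;

(ii) four energies from the supports can sum to zero only if there is one from each, and then $\Pi\ne0$ and the phase of ${\cal I}/\Pi$ is nearly constant.

Let $\phi_i(t)$ and $\psi_i^\pm(t)$ be the integrals, against $b_i(E)e^{\ii Et}\dd E$, of the half-line solutions of Step 1 with data $v_i$. By non-stationary phase they decay faster than any power of $|t|+j$ outside the region $j/|t|\in J_i$.

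For four such packets with time delays $t_1,\dots,t_4$, consider
\[
{\cal K}=\int_{\mathbb R}\dd t\sum_{j\ge1}\sum_\pm\pm\det\bigl(\psi^\pm_{i_1}(t-t_1)_j,\dots,\psi^\pm_{i_4}(t-t_4)_j\bigr).
\]
If at least two types $i$ occur, this converges absolutely by (i). By (ii) it vanishes unless all four types occur. For types $1,2,3,4$, Eq.~(\ref{tele}) gives
\[
{\cal K}=2\pi\int\delta\Bigl(\sum E_i\Bigr)\frac{\cal I}{\Pi}\prod_ib_i(E_i)e^{-\ii E_it_i}\dd E_i .
\]
The term from $j\to\infty$ drops out, because it is a combination of powers $(z_1z_2z_3z_4)^j$ and has Ces\`aro mean zero. Hence ${\cal K}$ is a Schwartz function of $(t_2-t_1,t_3-t_1,t_4-t_1)$, and ${\cal K}(0)\ne0$. Fix $L$ so large that
\begin{equation}
\sum_{0\ne a\in\mathbb Z^3}|{\cal K}(La)|\le|{\cal K}(0)|/10.\label{sparse}
\end{equation}

\smallskip
{\em Step 4: the rank.}
Take $T=n/4$ and $k=\lfloor\epsilon n\rfloor$ with a small fixed $\epsilon>0$. With new Grassmann variables $\vartheta_{ia}$ put
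\[
\theta(t)=\sum_{i=1}^4\sum_{a=1}^k\vartheta_{ia}\,\phi_i(t-aL),\qquad|t|\le T,
\]
restricted to $j\le n$. The packets are $O(n^{-\infty})$ for $j>3n/4$. Hence $\dot\phi_i=\phi_i\XX$ up to $O(n^{-\infty})$. Up to the same error, $\phi_i$ is the packet with profile $b_i/D$ multiplied by $D(\XX)$. Step 1 then gives $\phi_i(1\pm C)=\psi_i^\pm+O(n^{-\infty})$.

Place the cut at $\lfloor\nu T\rfloor$, with $\nu$ between $J_1$ and $J_2$. If $\epsilon$ is small, then at both times $\pm T$ the packets of type 1 lie to the left of the cut and all others to the right, up to $O(n^{-\infty})$. Remove these tails, and let $G_\pm(\vartheta)$ be $G$ evaluated on the result. Regard the $\vartheta_{1a}$ as left variables and the others as right variables. By (\ref{rankG}), $\rk e^{G_+-G_-}\le\chi^4$. Since $G$ is polynomially bounded,
\[
G_+-G_-=c_1\int_{-T}^TS(\theta(t))\,\dd t+O(n^{-\infty}).
\]
Monomials in left variables only, or right variables only, contribute invertible one-sided factors to the exponential and do not affect its rank. Each remaining coefficient is $c_1{\cal K}+O(n^{-\infty})$. After rescaling the $\vartheta$, the remaining part is $G_0+{\cal E}$ with $G_0=\sum_a\vartheta_{1a}\vartheta_{2a}\vartheta_{3a}\vartheta_{4a}$. By (\ref{sparse}), the absolute values of the coefficients of ${\cal E}$ sum to at most $k/8$ for large $n$.

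The coefficient matrix of $e^{G_0}$ has $2^k$ nonzero singular values, all equal to 1. Multiplying by a monomial multiplies a coefficient matrix on both sides by signed partial permutation matrices. It increases neither the operator norm nor the trace norm. So $e^{\cal E}e^{G_0}$ has operator norm at most $e^{k/8}$. Since $e^{G_0}=e^{-\cal E}(e^{\cal E}e^{G_0})$, its trace norm is at least $2^ke^{-k/8}$. Its rank is at least the ratio of the two norms, so $\chi^4\ge(2e^{-1/4})^k$. \hfill$\square$

\medskip
{\em Classification of the baths.--}
We now prove Theorem 2. Case (3) is Theorem 1. In case (1) the product of the one-site Gaussian states commutes with $H_0$ by $SO(4)$ symmetry, so it is stationary. In case (2) one species is frozen, and the other is free in a uniform potential, which drops out. Since $D(\XX)C$ is banded, the rows of an off-diagonal block of $C$ obey a recursion of bounded order. That block therefore has bounded rank, and so does ${\cal Z}_0$. By Lemma 2 it remains to show that if $s_\rL\neq s_\rR$ and ${\cal I}\equiv0$ at both ends, then (2) or (3) holds.

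\smallskip
{\em Type I.}
Let $v_1,v_2=\bar v_1$ be the common eigenvectors of the bath matrices for one species, and $v_3,v_4=\bar v_3$ those for the other. On $v_i$ the matrices $X,X^T,s$ have eigenvalues $\xi_i,\bar\xi_i,s_i$, with $\Rea\xi_i<0$, $\xi_2=\bar\xi_1$, $s_2=-s_1$, and likewise for $3,4$. Call a species biased if its values of $s$ at the two ends differ. For an unbiased species $g_i=0$. For a biased one, (\ref{lin}) gives
\[
\frac1{g_i}=\frac{|\Rea\xi_\rL|\,(a_\rL+a_\rR)}{s_\rL-s_\rR}=:\alpha_i+\beta_i\ve_i,\qquad a=\frac{1+|\xi|^2+\ii\ve\operatorname{Im}\xi}{|\Rea\xi|}.
\]
Here $\alpha_2=-\alpha_1$ and $\beta_2=\beta_1$, so $g_1+g_2=\beta_1(\ve_1+\ve_2)g_1g_2$. A zero of $1/g_i$ is imaginary with modulus greater than 2. The zero $e_i=\xi_i-1/\xi_i$ of $\ell_i$ is never of this kind. Thus $d_i=1/g_i(e_i)\ne0$, and $f_i=\ell_ig_i$ is not constant.

By (\ref{xy}), $(x_i^\pm,y_i^\pm)=(1\pm s_i)(1,-\xi_i)\pm f_i\,(1,\bar\xi_i)$. We expand ${\cal I}$ in the $f_i$. The terms $1$, $f_1f_2$, $f_3f_4$ and $f_1f_2f_3f_4$ cancel between the two signs. The others follow by permutation from the value of ${\cal N}$ at $x=(1,1,1,1)$, $y=(\bar\xi_1,-\xi_2,y_3,y_4)$, which is
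\[
-2(y_3+y_4)\ell_2+(\bar\xi_1-y_3)(\bar\xi_1-y_4)(\ve_1+\ve_2).
\]
Up to a nonzero constant, ${\cal I}=(\ve_1+\ve_2){\cal F}$ with
\begin{gather*}
{\cal F}={\cal T}-{\cal T}'-\sum_{i\le2<k}(s_i+s_k)(\bar\xi_i^2-\bar\xi_k^2)f_if_k,\\
{\cal T}=(1-s_3^2)(A_1^+f_1+A_2^+f_2)+f_3f_4(A_1^-f_1+A_2^-f_2)+4\beta_1\Rea\xi_3\,f_1f_2(1-s_3^2-f_3f_4).
\end{gather*}
Here $A_i^\pm=(\bar\xi_i\pm\xi_3)(\bar\xi_i\pm\xi_4)$, and ${\cal T}'$ is ${\cal T}$ with the species exchanged.

If only the first species is biased, then $A_i^+\ne0$ forces $s_3^2=1$. This is case (2).

If both are biased, ${\cal F}/\prod g_i$ is a polynomial of degree at most one in each $\ve_i$, and it vanishes on $\sum\ve_i=0$. So ${\cal F}=c(\sum\ve_i)\prod g_i$ for all $\ve_i$. Use the independent variables $t_i=f_i/\xi_i=(e_i-\ve_i)g_i$, for which $g_i=(1+\beta_it_i)/d_i$. The constant term gives $c\sum e_i=0$. Hence, for some constant $c'$,
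\[
{\cal F}=c'\sum_id_it_i\prod_{k\ne i}(1+\beta_kt_k).
\]
Adding the coefficients of $t_1$ and $t_2$, and comparing those of $t_1t_2$, we find
\begin{align*}
(1-s_3^2)\bigl[2\Rea\xi_1(|\xi_1|^2+|\xi_3|^2)+4|\xi_1|^2\Rea\xi_3\bigr]&=c'(d_1+d_2),\\
4\beta_1(1-s_3^2)|\xi_1|^2\Rea\xi_3&=\beta_1c'(d_1+d_2).
\end{align*}
If $\beta_1=0$, then $d_1+d_2=0$ and the first equation gives $s_3^2=1$. Otherwise we divide the second by $\beta_1$ and subtract, with the same result. The coefficient of $t_1$ now gives $c'=0$, and by symmetry $s_1^2=1$. Label the vectors so that $s_1=s_3=1$. The coefficient of $f_1f_3$ gives $\xi_1=\xi_3$.

The same holds at the right end, where the bias forces $s_\rR=-s_\rL$. After particle-hole transformations we have a pure source and a pure sink with spin-independent rates and potentials. This is case (3) with $\zeta=0$.

\smallskip
{\em Type II.}
Write $\CC^4=\CC^2_\eta\otimes\CC^2_{\rm spin}$. All bath matrices act on the first factor, and transposition becomes the adjugate $A\mapsto\tilde A=\tr A-A$. Thus $X=-\Gamma+\ii h$ with $\Gamma>0$, and $h,s$ are traceless Hermitian $2\times2$ matrices. Put $q=\det X$, $\nu=\det(1\pm s)$, $c=sX-Xs$ and $A\cdot B=\frac12\tr AB$. Then $c\cdot h=c\cdot s=0$ and $Y=2\Gamma s+c$. As $\|Y\|\le2\Gamma$, we see that $c\ne0$ implies $\nu>0$.

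{\em (i) The derivative $f'(0)$ is invertible.} By its symmetries, $g=p+\ii b\ve+O(\ve^2)$ with $p$ traceless Hermitian and $b$ real. If $p=0$, then (\ref{lin}) gives $g_\rR(0)=0$ and $s_\rL=s_\rR$. So $p\ne0$, and $g,f$ are invertible rational matrices. Now
\[
f'(0)=-X\bigl[p+b(1+1/q)h+\ii b\Gamma(1-1/q)\bigr]
\]
is singular only if $b\ne0$, $q=1$ and $p=-2bh$. In that case (\ref{lin}) gives
\[
\Gamma b+\Gamma_\rR b_\rR=0,\qquad h_\rR\cdot(\Gamma p+\Gamma_\rR p_\rR)=0,\qquad(1+q)b+h\cdot p=(1+q_\rR)b_\rR+h_\rR\cdot p_\rR .
\]
Hence $2-2h\cdot h+(\Gamma/\Gamma_\rR)(1+q_\rR-2h\cdot h_\rR)=0$. This is impossible, since $h\cdot h<1$ and $h_\rR\cdot h_\rR<q_\rR$.

Let $P(\ve)$ be the plane of pairs $(v,u)\in\CC^2\oplus\CC^2$ with $u=vf(\ve)$. Let ${\cal D}_\omega$ be the union over $\ve$ of $P(\ve)\times P(\omega-\ve)$. By (i), $P(\ve_1)$ and $P(\ve_2)$ are complementary for small $\ve_1\ne\ve_2$. The alternating forms that vanish on the product of two complementary planes make up a two-dimensional space. That space determines the planes, as the kernels of its degenerate members. Since $P(\ve)$ varies, we conclude:

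($*$) for small $\omega$, the alternating forms that vanish on ${\cal D}_\omega$ span at most one dimension.

{\em (ii) The test.} Give $v_1,v_2$ spin up and $v_3,v_4$ spin down. Each determinant then factorizes into two $2\times2$ determinants, written $\langle\cdot,\cdot\rangle$. With $\omega=\ve_1+\ve_2$, define on ${\cal D}_\omega$
\begin{gather*}
\su=\langle u_1,u_2\rangle,\qquad\sv=\nu\langle v_1,v_2\rangle,\qquad[A]=\langle v_1A,u_2\rangle+\langle u_1,v_2A\rangle,\\
{\sf k}=\omega^{-1}\bigl(\langle v_1\ell_1,u_2\rangle+\langle u_1,v_2\ell_2\rangle\bigr),\qquad{\sf p}=\sv+\su+[s],\qquad{\sf w}=2\Gamma(\sv-\su)+[c].
\end{gather*}
From (\ref{xy}) and $X^2+2\Gamma X+q=0$ we obtain
\begin{gather*}
{\sf P}^\pm:=\langle x_1^\pm,x_2^\pm\rangle={\sf p}\pm[1],\qquad
{\sf R}^\pm:=\langle y_1^\pm,y_2^\pm\rangle=q{\sf P}^\pm-[X(c-2\Gamma s)]\pm2\Gamma[X],\\
\langle x_1^\pm,y_2^\pm\rangle+\langle y_1^\pm,x_2^\pm\rangle={\sf w}.
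\end{gather*}
Moreover ${\sf V}^\pm:=2({\sf P}^\pm+{\sf R}^\pm)-\ve_1\langle y_1^\pm,x_2^\pm\rangle-\ve_2\langle x_1^\pm,y_2^\pm\rangle$ satisfies ${\sf V}^+-{\sf V}^-=-2\omega(2{\sf k}+[X])$. Write $A\wedge B=A_{12}B_{34}-B_{12}A_{34}$, a function on ${\cal D}_\omega\times{\cal D}_{-\omega}$. Up to a common constant,
\[
{\cal N}(x^\pm,y^\pm)={\sf w}_{12}{\sf V}^\pm_{34}+{\sf V}^\pm_{12}{\sf w}_{34}-\omega\,{\sf R}^\pm\wedge{\sf P}^\pm .
\]
So ${\cal I}\equiv0$ is equivalent to
\begin{equation}
{\sf w}\wedge(2{\sf k}+[X])+2\Gamma\,{\sf p}\wedge[X]+[X(c-2\Gamma s)]\wedge[1]=0.\label{six}
\end{equation}

{\em (iii) We have $c=0$.} Equation (\ref{six}) says that the values of its six functions on ${\cal D}_\omega$ and on ${\cal D}_{-\omega}$ span symplectically orthogonal subspaces of $\CC^6$. If $c\ne0$, then ${\sf w},{\sf p},[1],[X],[X(c-2\Gamma s)]$ are independent alternating forms, because $\nu>0$ and $c-2\Gamma s$ is not in the algebra spanned by $1,X$. By ($*$) both subspaces have dimension at least 4, which is impossible. With $c=0$, Eq.~(\ref{six}) reduces to
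\begin{equation}
(\sv-\su)\wedge{\sf k}+\sv\wedge[X]=0.\label{four}
\end{equation}

{\em (iv) We have $\nu=0$.} Suppose $\nu>0$. The same count shows that $\su,\sv,[X],{\sf k}$ span exactly two dimensions on ${\cal D}_\omega$, for small $\omega\neq0$. Put $\Phi=f^{-1}X$ and $E=X-X^{-1}$, so that $g^{-1}=\Phi(E-\ve)$. Written as $\langle u_1A,u_2\rangle$, the four functions correspond to
\[
A=1,\qquad(\nu/q)\,\Phi_1\tilde\Phi_2,\qquad\Phi_1+\tilde\Phi_2,\qquad(g_1^{-1}+\tilde g_2^{-1})/\omega .
\]
The first two are dependent for at most one $\omega$. Otherwise a translate of the rational function $\Phi$ would be a multiple of $\Phi$, and $\Phi$ would be constant. Hence there are rational functions $\alpha,\beta,\alpha_1,\beta_1$ of $\omega$ with
\begin{equation}
\Phi_1+\tilde\Phi_2=\alpha+\beta\,\Phi_1\tilde\Phi_2,\qquad(g_1^{-1}+\tilde g_2^{-1})/\omega=\alpha_1+\beta_1\Phi_1\tilde\Phi_2 .\label{AB}
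\end{equation}
Inserting these in (\ref{four}) shows that $\alpha_1$ and $\beta+\beta_1$ are even in $\omega$.

The first relation gives $(1-\beta\Phi_1)(1-\beta\tilde\Phi_2)=1-\alpha\beta$. This is not identically zero, since otherwise $\det(\Phi_1-\Phi_2)=0$, contrary to (i). Differentiating the first relation in $\ve_1$, and then fixing a generic $\omega$, gives
\[
(1-\alpha\beta)\Phi'=\alpha'(1-\beta\Phi)+\beta'\Phi(\alpha-\Phi).
\]
This is a Riccati equation with constant scalar coefficients. Distinct fixed points would give exponential solutions. So a rational solution with invertible derivative is $\Phi=r\ve+B$ or $\Phi=a+r(\ve-B)^{-1}$, with scalars $a$ and $r\ne0$ and a constant matrix $B$.

The function $\tr g^{-1}$ is odd in $\ve$. This excludes the first form. For the second, $g^{-1}=-a\ve+aE-r+O(1/\ve)$, so oddness gives $a\tr E=2r$ and $a\ne0$. Letting $\ve_1\to\infty$ at fixed $\omega$ in (\ref{AB}) yields $\alpha_1+a^2\beta_1=-a$. Thus $\beta_1$ is even, and so is $\beta$. But substitution in (\ref{AB}) gives $1/\beta=a+r/(\omega-\tr B)$, which is not even.

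{\em (v) The constraint.} At both ends we now have $s^2=1$ and $X=-\Gamma+\ii\mu s$. After an $\eta$-rotation the baths have the form in Theorem 1(a). If $s_\rR=-s_\rL$, then $\zeta=0$. Otherwise $s_\rL$ and $s_\rR$ are linearly independent, and we must show that $|\mu_\rL|/\Gamma_\rL=|\mu_\rR|/\Gamma_\rR$.

Equation (\ref{four}) now reads $\su\wedge{\sf k}=0$. So $g(\ve_1)^{-1}-g(-\ve_2)^{-1}$ is a scalar depending only on $\ve_1+\ve_2$. Hence at each end $g^{-1}$ is a constant matrix plus $\beta_{\rL/\rR}\,\ve$, with scalar $\beta_{\rL/\rR}$. By (\ref{symbol}), each of these scalars is nonzero exactly when $M(z)$ is bounded at infinity.

If both are nonzero, then $M(\infty)=s_\rL-X_\rL/\beta_\rL=s_\rR+\tilde X_\rR/\beta_\rR$. The traceless parts give $\beta=\ii\mu$ at both ends. The scalar parts then give $\mu_\rL/\Gamma_\rL=-\mu_\rR/\Gamma_\rR$.

If both vanish, $g$ is constant. Put $\xi=-\Gamma+\ii\mu$. In the eigenbasis of $s_\rL$, with $g_{--}$ the diagonal entry on $s_\rL=-1$,
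\[
\det(1+M)=(1+\bar\xi_\rL z)(1+\xi_\rL/z)\bigl[(1+\xi_\rL z)(1+\bar\xi_\rL/z)\det g-2g_{--}\bigr].
\]
The first two factors vanish only in the right half-plane. By the same computation at the right end, $\det(1+M)$ is divisible by $(1-\bar\xi_\rR/z)(1-\xi_\rR z)$, whose zeros lie in the left half-plane. These must be the two zeros of the bracket. Their product gives $\bar\xi_\rR/\xi_\rR=\bar\xi_\rL/\xi_\rL$, that is, $\mu_\rL/\Gamma_\rL=\mu_\rR/\Gamma_\rR$. This completes the proof of Theorem 2. \hfill$\square$

\medskip
{\em Discussion.--}
The exact NESS of the driven Hubbard chain follows from the single relation (\ref{one}), in which $Q(p)$ moves a complex boundary potential from one end to the other. Theorem 2 shows that the source-sink solution of \cite{pp} is the only interacting, current-carrying one of type I, up to symmetry. It also shows that the condition on the potentials in Theorem 1(a) is necessary. For the other drivings of types I and II, no matrix product formula of subexponential bond dimension can hold on any interval of $U$, whatever algebra it is built from.

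Three questions remain open. First, Lemma 2 applies to all fully damping baths. Since ${\cal I}$ is rational in the bath parameters, the bond dimension is exponential outside a proper algebraic subset of them. We have solved the condition ${\cal I}\equiv0$ only for types I and II, and we have no converse when one end is undamped. Second, the proof leaves a countable exceptional set of $U$, which contains $U=0$ and may contain nothing else. Third, our bound concerns exact representations, and it does not exclude accurate approximations of small bond dimension.

\end{document}
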